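\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{qsn}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Proj}{Proj}

\title{Volume functions via rounding and conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volume of a linear series records how fast its graded pieces grow. K\"uronya, Lozovanu and Maclean proved that multigraded linear series realize every continuous, homogeneous, log-concave function as a volume function, whereas projective varieties have only countably many volume functions altogether.

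We give short proofs of both theorems. The first is obtained by rounding down multiples of a hyperplane section, which works on any projective variety. The second is obtained by letting a field automorphism of $\CC$ move the equations of the variety into a fixed countable field. We close with a four-fold whose transcendental volume function can be computed by hand.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety of dimension $n\geq 1$. Our varieties are complex, reduced and irreducible, and they may be singular. A Cartier divisor $D$ on $X$ has volume
\[
\vol_X(D)\ =\ \limsup_{k\to\infty}\frac{h^0(X,\OO_X(kD))}{k^n/n!}\ .
\]
This number depends only on the class of $D$ in the lattice $N^1(X)$ of divisors modulo numerical equivalence, and it extends uniquely to a continuous function
\[
\vol_X\ :\ N^1(X)_\R\longrightarrow\R_+
\]
that is homogeneous of degree $n$ \cite[Section 2.2.C]{Laz04}.

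Lazarsfeld and Musta\c t\u a \cite{LM09} developed a parallel theory for incomplete series. Given Cartier divisors $D_1,\dots,D_\rho$, a \emph{multigraded linear series} $W_\bullet$ associated to them is a collection of subspaces
\[
W_\mm\ \subseteq\ H^0\big(X,\OO_X(m_1D_1+\dots+m_\rho D_\rho)\big),\qquad \mm\in\N^\rho,
\]
with $W_{\mathbf 0}=\CC$ and $W_\mm\cdot W_{\mm'}\subseteq W_{\mm+\mm'}$. Its support $\supp(W_\bullet)$ is the smallest closed convex cone containing every $\mm$ with $W_\mm\neq0$, and one puts
\[
\vol_{W_\bullet}(\mm)\ =\ \limsup_{k\to\infty}\frac{\dim W_{k\mm}}{k^n/n!}\ .
\]
Under mild assumptions this has a unique continuous extension to the interior of the support that is homogeneous of degree $n$. The extension is \emph{log-concave of degree $n$}, meaning that its $n$-th root is superadditive.

Which functions occur in these two settings? K\"uronya, Lozovanu and Maclean gave two contrasting answers, the main theorems of \cite{KLM13}. The first says that incomplete series obey no further constraint.

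\begin{theoremA}
Let $f:K\to\R_+$ be a continuous function on a closed convex cone $K\subseteq\R^\rho_+$ with non-empty interior. Assume that on this interior $f$ is non-zero, and homogeneous and log-concave of degree $n$. Then every projective variety of dimension $n$ carries a multigraded linear series $W_\bullet$ with support $K$ whose volume function equals $f$ on the interior of $K$.
\end{theoremA}

In \cite{KLM13} the variety is required to be smooth and toric. The proof there encodes $f$ in a convex cone, shears this into the cone of torus-invariant sections of suitable divisors, and counts lattice points. We simply take
\[
W_\mm\ =\ H^0\big(X,\OO_X(\lfloor g(\mm)\rfloor H)\big)\quad\text{for }\mm\in K\cap\N^\rho,
\]
where $H$ is a hyperplane section and $g=(f/(H^n))^{1/n}$. The idea of rounding comes from the special case $X=\PP^1$, recorded in the last remark of \cite[Section 1]{KLM13}; our observation is that it proves the whole theorem. Related constructions were given by Wolfe \cite{Wo04} for systems of ideals, and by Cid-Ruiz, Mohammadi and Monin \cite[Example 4.12]{CMM21} for multigraded algebras.

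The second theorem says that very few of these functions come from complete series.

\begin{theoremB}
For given $n$ and $\rho$ there is a countable family of functions $f_j:\R^\rho\to\R_+$ with the following property. Every projective variety $X$ of dimension $n$ and Picard number $\rho$ admits a linear isomorphism $\pi_X:\R^\rho\to N^1(X)_\R$, taking $\Z^\rho$ onto $N^1(X)$, such that $\vol_X\circ\,\pi_X$ is one of the $f_j$.
\end{theoremB}

The original proof resolves singularities and places the smooth varieties in families over multigraded Hilbert schemes. It then shows that divisor classes stay independent in such families, and concludes by semicontinuity and induction on the dimension of the base. Nef cones, for which the same statement holds, need a separate argument.

Our proof uses no families. Up to conjugation by field automorphisms of $\CC$ there are only countably many projective varieties, and conjugation does not change dimensions of cohomology groups. This treats singular varieties, volume functions and nef cones at once. Both facts about conjugation are folklore, and we include their proofs. The closest use of them that we know is \cite[Lemma 2.1]{Vi13}, credited by Vial to Totaro: a very general fibre of a morphism is isomorphic as an abstract scheme to the geometric generic fibre, and so has the same Chow groups. We do not know a reference for the application to Theorem B.

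Finally, \cite{KLM13} exhibits a four-fold whose volume function is transcendental on an open set, through an integral evaluated by computer. In Section 3, which is independent of the rest, we reach this conclusion on a slightly different four-fold by an elementary calculation.

\section{Realizing functions by non-complete linear series}

In this section we prove Theorem A. We regard $H^0(X,\OO_X(D))$ as a subspace of the function field $\CC(X)$. We write $D\leq D'$ when $D'-D$ is an effective Cartier divisor or zero; in this case $H^0(X,\OO_X(D))\subseteq H^0(X,\OO_X(D'))$.

Fix a hyperplane section $H$ of $X$ in some projective embedding, and let $d=(H^n)$ be the degree. The only geometric input is the leading term of the Hilbert polynomial:
\begin{equation}\label{hilbert}
h^0(X,\OO_X(jH))\ =\ d\,\frac{j^n}{n!}+O(j^{n-1})\qquad\text{as }j\to\infty .
\end{equation}

\begin{theorem}\label{realization}
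Let $K$ and $f$ be as in Theorem A. There is an integer $c>0$ such that, for any Cartier divisors $D_1,\dots,D_\rho\geq cH$, some multigraded linear series $W_\bullet$ associated to them has support $K$ and satisfies $\vol_{W_\bullet}=f$ on $K\cap\N^\rho$.
\end{theorem}

\begin{remark}
Theorem A follows by taking $D_i=cH$, since $f$ is then the continuous homogeneous extension of $\vol_{W_\bullet}$ to the interior of $K$. One may also prescribe the divisors up to a multiple. Indeed, if $B_1,\dots,B_\rho$ are big, then by Kodaira's lemma \cite[Proposition 2.2.6]{Laz04} there is a $k>0$ such that each $kB_i$ is linearly equivalent to a divisor $D_i\geq cH$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{realization}]
Put $g=(f/d)^{1/n}$. As $g$ is continuous and $K$ is the closure of its interior, the relations
\[
g(\lambda v)=\lambda g(v),\qquad g(v)+g(w)\leq g(v+w)
\]
hold for all $v,w\in K$ and $\lambda\geq0$. Let $c$ be a positive integer bounding $g$ on the compact set $\{v\in K\mid \sum v_i=1\}$, so that $g(v)\leq c\sum v_i$ on $K$. For $\mm\in\N^\rho$ define
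\[
W_\mm\ =\
\begin{cases}
H^0\big(X,\OO_X(\lfloor g(\mm)\rfloor H)\big) & \text{if }\mm\in K,\\
0 & \text{otherwise.}
\end{cases}
\]
Then $W_{\mathbf 0}=\CC$, and for $\mm,\mm'\in K\cap\N^\rho$ we have
\[
\lfloor g(\mm)\rfloor H\ \leq\ \sum m_iD_i
\qquad\text{and}\qquad
\lfloor g(\mm)\rfloor+\lfloor g(\mm')\rfloor\ \leq\ \lfloor g(\mm+\mm')\rfloor .
\]
The first inequality gives $W_\mm\subseteq H^0(X,\OO_X(\sum m_iD_i))$, and the second gives $W_\mm\cdot W_{\mm'}\subseteq W_{\mm+\mm'}$. Thus $W_\bullet$ is a multigraded linear series.

Its support is $K$, because $1\in W_\mm$ for every $\mm\in K\cap\N^\rho$ and rational points are dense in $K$. For such $\mm$, formula \eqref{hilbert} with $j=\lfloor kg(\mm)\rfloor$ yields
\[
\vol_{W_\bullet}(\mm)\ =\ \lim_{k\to\infty}\frac{d\,\lfloor kg(\mm)\rfloor^n}{k^n}\ =\ d\,g(\mm)^n\ =\ f(\mm).
\]
This remains true if $g(\mm)=0$, for then $W_{k\mm}=\CC$ for all $k$.
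\end{proof}

\section{Countability for complete linear series}

We now prove Theorem B together with its counterpart for nef cones.

\begin{theorem}\label{countability}
For given $n$ and $\rho$ there is a countable family of pairs $(f_j,A_j)$, where $f_j:\R^\rho\to\R_+$ is a function and $A_j\subseteq\R^\rho$ is a closed convex cone, with the following property. For every projective variety $X$ of dimension $n$ and Picard number $\rho$ there are an index $j$ and a linear isomorphism $\pi_X:\R^\rho\to N^1(X)_\R$, taking $\Z^\rho$ onto $N^1(X)$, such that
\[
\vol_X\circ\,\pi_X=f_j\qquad\text{and}\qquad\pi_X^{-1}(\Nef(X))=A_j .
\]
\end{theorem}

\begin{remark}
Under $\pi_X$ the ample cone corresponds to the interior of $A_j$, the big cone to $\{f_j>0\}$, and the pseudoeffective cone to the closure of $\{f_j>0\}$. So there are countably many of these cones too. The volumes of all Cartier divisors on all projective varieties also form a countable set, namely the union of the sets $f_j(\Z^\rho)$ over all $n$, $\rho$ and $j$.
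\end{remark}

We need two lemmas. Fix a transcendence basis $T$ of $\CC$ over $\Q$ and a sequence $t_1,t_2,\dots$ of distinct elements of $T$. Let $\Omega\subseteq\CC$ be the algebraic closure of $\Q(t_1,t_2,\dots)$. This is a countable field.

\begin{lemma}\label{move}
For every finite set $\Sigma\subseteq\CC$ there is a field automorphism $\sigma$ of $\CC$ with $\sigma(\Sigma)\subseteq\Omega$.
\end{lemma}

\begin{proof}
Choose a maximal algebraically independent subset $\{u_1,\dots,u_r\}$ of $\Sigma$, and extend it to a transcendence basis $T'$ of $\CC$ over $\Q$. Since $T'$ and $T$ have the same cardinality, there is a bijection $T'\to T$ sending $u_i$ to $t_i$ for $i\leq r$. The resulting isomorphism $\Q(T')\to\Q(T)$ extends to an isomorphism $\sigma:\CC\to\CC$ of algebraic closures. Each element of $\Sigma$ is algebraic over $\Q(u_1,\dots,u_r)$, so its image is algebraic over $\Q(t_1,\dots,t_r)$.
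\end{proof}

A field automorphism $\sigma$ of $\CC$ acts on $S=\CC[x_0,\dots,x_N]$ through the coefficients. If $X=\Proj(S/I)$ for a homogeneous prime ideal $I$, its \emph{conjugate} is the projective variety $X^\sigma=\Proj(S/\sigma(I))$. The isomorphism of graded rings $\sigma:S/I\to S/\sigma(I)$ induces an isomorphism of schemes
\[
\varphi\ :\ X^\sigma\longrightarrow X .
\]
In general $\varphi$ is not a morphism over $\CC$. Like any isomorphism of schemes, however, it preserves dimension and identifies the Cartier divisors and the integral curves of the two varieties.

\begin{lemma}\label{invariance}
Pulling back by $\varphi$ induces an isomorphism $N^1(X)\to N^1(X^\sigma)$, whose $\R$-linear extension preserves the nef cone and the volume function.
\end{lemma}

\begin{proof}
For a coherent sheaf $\mathcal F$ on $X$, the map $\varphi^*:H^i(X,\mathcal F)\to H^i(X^\sigma,\varphi^*\mathcal F)$ is an additive bijection with $\varphi^*(\lambda s)=\sigma(\lambda)\varphi^*(s)$ for $\lambda\in\CC$. It therefore takes a basis to a basis, and
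\begin{equation}\label{dimensions}
h^i(X,\mathcal F)\ =\ h^i(X^\sigma,\varphi^*\mathcal F).
\end{equation}
The intersection number of a Cartier divisor $D$ with an integral curve $C$ is $\chi(\OO_C(D))-\chi(\OO_C)$, so \eqref{dimensions} gives $(D\cdot C)=(\varphi^*D\cdot\varphi^{-1}C)$. Hence $\varphi^*$ identifies both the lattices $N^1$ and the nef cones. Taking $\mathcal F=\OO_X(kD)$ in \eqref{dimensions} gives $\vol_X(D)=\vol_{X^\sigma}(\varphi^*D)$. This equality passes to rational classes by homogeneity, and to real classes by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countability}]
Consider the varieties $Y\subseteq\PP^N_\CC$ of dimension $n$ and Picard number $\rho$, with $N$ arbitrary, whose homogeneous ideal is generated by finitely many forms with coefficients in $\Omega$. As $\Omega$ is countable, they form a countable family $(Y_j)$. For each $j$ choose a basis of the lattice $N^1(Y_j)$, let $\pi_j:\R^\rho\to N^1(Y_j)_\R$ be the corresponding isomorphism, and set
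\[
f_j=\vol_{Y_j}\circ\,\pi_j,\qquad A_j=\pi_j^{-1}(\Nef(Y_j)).
\]
Given $X$, embed it in a projective space and choose finitely many forms generating its ideal. Lemma \ref{move} provides an automorphism $\sigma$ sending all their coefficients into $\Omega$. By Lemma \ref{invariance} the variety $X^\sigma$ has Picard number $\rho$, so $X^\sigma=Y_j$ for some $j$. By the same lemma, $\pi_X=(\varphi^*)^{-1}\circ\pi_j$ has the required properties.
\end{proof}

\section{A transcendental volume function in closed form}

Like the example in \cite[Section 3]{KLM13}, ours comes from Cutkosky's construction \cite{Cu86} and is a split $\PP^2$-bundle over a product of elliptic curves. We borrow from Borntr\"ager and Nickel \cite{BN16} the use of an orthogonal basis, with which they obtained a rational multiple of $\pi$ as a volume by integrating over a full disc. Placing a right-angled corner of the domain of integration inside that disc produces a transcendental function.

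Let $Y=E\times E$, where $E$ is an elliptic curve without complex multiplication. The two fibres $F_1,F_2$ and the diagonal $\Delta$ form a basis of $N^1(Y)_\R$; each has square $0$, and any two have product $1$. Hence
\[
H=F_1+F_2,\qquad A=F_1-F_2,\qquad B=\Delta-F_1-F_2
\]
form an orthogonal basis with $(H^2)=2$ and $(A^2)=(B^2)=-2$. Let
\[
p\ :\ X=\PP\big(\OO_Y\oplus\OO_Y(A)\oplus\OO_Y(B)\big)\longrightarrow Y
\]
be the bundle of one-dimensional quotients, and let $\xi$ be the class of $\OO_X(1)$. Each class in $N^1(X)_\R$ can be written uniquely as
\[
D\ =\ s\xi+p^*(tH+aA+bB).
\]

\begin{proposition}
If $a,b\geq0$, $t>\sqrt{a^2+b^2}$ and $s\geq2t$, then $D$ is big and
\[
\vol_X(D)\ =\ 3\pi t^4-G(t,a)-G(t,b)+8ab\,(3t^2-a^2-b^2),
\]
where
\[
G(t,a)\ =\ 6t^4\arcsin(a/t)+2a(5t^2-2a^2)\sqrt{t^2-a^2}.
\]
In particular $\vol_X$ is not algebraic on any non-empty open subset of this region, and the integral class $2\xi+p^*H$ has the transcendental volume $3\pi$.
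\end{proposition}

\begin{proof}
We use two standard facts about a divisor $L$ on the abelian surface $Y$ (see \cite[Section 1.5.B]{Laz04}). If $(L^2)>0$ and $(L\cdot H)>0$, then $L$ is ample, so $h^0(L)=(L^2)/2$ by Riemann--Roch. If $(L^2)<0$, then $h^0(L)=0$, since effective divisors are nef.

Take $L=lH+xA+yB$ with integral coefficients and $l>0$, so that $(L^2)/2=l^2-x^2-y^2$. In the remaining case $(L^2)=0$ we have $h^0(L)\leq h^0(L+H)=2l+1$. Writing $u_+=\max(u,0)$, we get in all cases
\begin{equation}\label{surface}
0\ \leq\ h^0(L)-(l^2-x^2-y^2)_+\ \leq\ 2l+1 .
\end{equation}
For integers $s,t,a,b$ with $s,t>0$, the projection formula gives
\[
h^0(X,kD)\ =\ \sum_{i,j\geq0,\ i+j\leq ks}h^0\big(Y,\ ktH+(ka+i)A+(kb+j)B\big).
\]
There are $O(k^2)$ terms, so the errors in \eqref{surface} add up to $O(k^3)$. After division by $k^4/24$ the main terms form a Riemann sum, and we obtain
\[
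\vol_X(D)\ =\ 24\iint_{x\geq a,\ y\geq b,\ x+y\leq s+a+b}(t^2-x^2-y^2)_+\,dx\,dy .
\]
By homogeneity and continuity this holds for all real classes with $s,t>0$.

Under our hypotheses the integral is positive, and the condition $x+y\leq s+a+b$ is automatic on the disc $x^2+y^2\leq t^2$. We may thus integrate over the first quadrant, subtract its two strips $0\leq x\leq a$ and $0\leq y\leq b$, and add back the rectangle $[0,a]\times[0,b]$. The quadrant contributes $3\pi t^4$. The first strip contributes
\[
16\int_0^a(t^2-x^2)^{3/2}\,dx\ =\ G(t,a),
\]
and the second contributes $G(t,b)$. The rectangle lies in the disc and contributes $8ab(3t^2-a^2-b^2)$. This proves the formula.

If $\vol_X$ were algebraic on an open subset of the region, then fixing general $s,t,b$ would make $\arcsin$ algebraic on an interval. A non-zero polynomial relation $P(\theta,\sin\theta)=0$ would then hold for all real $\theta$ by analytic continuation, which the periodicity of the sine rules out.
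\end{proof}

The curve $E$ can be chosen over $\Q$, so transcendental volume functions already occur for varieties defined over number fields. Section 2 shows that every volume function occurs for a variety defined over $\Omega$. Conjugation preserves transcendence degree, so our argument does not decide whether the elements $t_i$ are needed.

\begin{qsn}
Up to an isomorphism of N\'eron--Severi lattices, is the volume function of every complex projective variety also that of a variety defined over $\overline{\Q}$?
\end{qsn}

\end{document}
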